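# Minimising nondeterministic automata for unary and finite languages is $\Sigma_2^p$ complete

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the complexity of finding a smallest nondeterministic finite automaton for a unary or a finite language that is given by a deterministic automaton. Both problems belong to $\Sigma_2^p$. For finite languages, the known lower bound is DP hardness. For unary languages, the 1991 work of Jiang, McDowell, and Ravikumar left even NP hardness open.

We show that both problems are $\Sigma_2^p$-complete, the one for finite languages already over two letters. The proofs adapt the vertex cover technique that Schewe used for minimising deterministic and good-for-games automata.

## 1 Introduction

Finding a smallest nondeterministic finite automaton (NFA) for a regular language is PSPACE-complete, even if the language is given by a deterministic automaton (DFA) [6]. The problem becomes easier for unary and for finite languages, where an automaton can be guessed and then checked in coNP. Its exact complexity has, to the best of our knowledge, remained open in both cases.

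Jiang, McDowell, and Ravikumar [5] considered unary DFAs that consist of a single cycle. They showed that the problem is then in NP, and that it is not in P unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{O(\log n)})$. Their evidence falls short of NP hardness. For unary NFAs as input, coNP hardness follows from the work of Stockmeyer and Meyer [11]. Gruber and Holzer [4] noted the $\Sigma_2^p$ upper bound for both classes of languages and proved DP hardness for finite languages.

The result for single cycles suggests that the unary problem with deterministic input is in NP. We show that it is $\Sigma_2^p$-complete, and that the same holds for finite languages.

Our starting point is Schewe's hardness proof for deterministic [8] and good-for-games automata [9]. It turns a graph into a *characteristic language*. Every recogniser of this language needs separate states for each vertex, and each edge imposes an extra duty on one of its endpoints. A vertex cover can therefore be read off the recogniser. We keep this scheme but change the price of the cover. In [9], a vertex in the cover costs a state. Here, it loses the ability to help accept one further set of words, and asking whether the other vertices suffice adds a universal quantifier. The main work is to implement this with one letter and a polynomial period.

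We also use the encoding of assignments by primes [11], fooling sets [2], periods of components [3], and the greedy construction of Sidon-type sets [7]. The hardness of recognising sumsets [1] suggested looking at additive structure, but we do not use that result.

## 2 Automata

### 2.1 Nondeterministic and Deterministic Automata

An NFA is a tuple $(\Sigma,Q,I,\delta,F)$ with initial states $I\subseteq Q$, transitions $\delta\subseteq Q\times\Sigma\times Q$, and final states $F\subseteq Q$. It is a DFA if $|I|=1$ and every state has exactly one successor for each letter. By a *run* we always mean a path from an initial to a final state. The language of the automaton consists of the words read by its runs.

NFAs are often required to have a single initial state. Our lower bounds on the number of states allow several, and our constructions need only one, so the results hold under either convention.

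Over a single letter, we identify words with their lengths, and languages with subsets of $\mathbb N=\{0,1,2,\ldots\}$.

### 2.2 Splices and Components

If two runs pass through the same state, we can split them there as $\rho=\rho^-\rho^+$ and $\sigma=\sigma^-\sigma^+$. The *splices* $\rho^-\sigma^+$ and $\sigma^-\rho^+$ are again runs.

A *component* is a maximal strongly connected set of states that contains a cycle. Its *period* is the greatest common divisor of the lengths of its closed walks or, equivalently, of its closed walks through any fixed state. We use three elementary facts.

- A component has at least as many states as its period.
- A run of length at least $|Q|$ visits a component.
- A run that visits a component can be made to pass through any given state of it by inserting a closed walk. This changes its length by a multiple of the period.

## 3 Main Result

**Theorem 3.1.** *The following problems are $\Sigma_2^p$-complete under polynomial-time many-one reductions.*

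1. *Given a unary DFA and a bound $k$, is there an equivalent NFA with at most $k$ states?*
2. *Given a unary NFA and a bound $k$, is there an equivalent NFA with at most $k$ states?*
3. *Given a DFA for a finite language over $\{0,1\}$ and a bound $k$, is there an equivalent NFA with at most $k$ states?*
4. *Given an NFA for a finite language over $\{0,1\}$ and a bound $k$, is there an equivalent NFA with at most $k$ states?*

Section 4 recalls the upper bounds. Section 5 proves hardness for Problems 1 and 3, which are special cases of Problems 2 and 4.

## 4 Inclusion in $\Sigma_2^p$

**Lemma 4.1** (cf. [4, 11]). *All problems of Theorem 3.1 are in $\Sigma_2^p$.*

**Proof.** Let the given automaton have $n$ states. We may assume $k<n$, and we guess an NFA with at most $k$ states. It suffices to show that inequivalence is in NP.

In the unary case, the pair of sets of reachable states repeats within $2^{n+k}$ steps. A length on which the automata differ can thus be guessed in binary and checked by repeated squaring of Boolean matrices.

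In the finite case, the given automaton accepts no word of length at least $n$. If the guessed one does, then deleting cycles yields such a word of length less than $n+k$. Inequivalent automata thus differ on a word of length less than $n+k$. ∎

## 5 $\Sigma_2^p$ Hardness

### 5.1 Harmless Covers

A *labelled matching* is a non-empty graph $G=(V,E)$ of maximum degree at most one, in which each vertex $v$ carries a satisfiable conjunction $\varphi_v$ of at most three literals over variables $X_1,\ldots,X_r$, with $r\ge1$. A vertex cover $C$ is *harmless* if $\bigvee_{v\notin C}\varphi_v$ is a tautology.

**Lemma 5.1.** *Deciding whether a labelled matching has a harmless cover is $\Sigma_2^p$-hard.*

**Proof.** Deciding the truth of $\exists\vec X\,\forall\vec Y\,\varphi$, with $\varphi$ in 3-DNF, is $\Sigma_2^p$-complete [10]. Take an isolated vertex for each satisfiable term of $\varphi$. For each existential variable $X$, take an edge whose endpoints carry $X$ and $\neg X$.

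If the assignment $a$ to $\vec X$ witnesses the formula, let $C$ consist of the endpoints whose literals are true under $a$. An assignment that deviates from $a$ satisfies an endpoint outside $C$. All other assignments satisfy a term of $\varphi$.

Conversely, let $C$ be harmless. Select one endpoint in $C$ from each edge, and let $a$ make the selected literals true. An extension of $a$ satisfies no endpoint outside $C$, so it satisfies a term of $\varphi$. ∎

We fix a labelled matching $G$ for the rest of the section.

### 5.2 Finite Languages

The finite case shows the argument in its simplest form. Let $W_v\subseteq\{0,1\}^r$ be the set of assignments that satisfy $\varphi_v$, and let $V'=\{v'\mid v\in V\}$ be a copy of $V$. We call the elements of $\{\top,\tau\}\cup E\cup V\cup V'$ *names* and identify them with $0,\ldots,N$, such that $\top=N$. For names $a,b$, we write
$$\langle a,u,b\rangle=0^a\,1\,u\,1\,0^b .$$
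The *finite characteristic language* $L_f$ of $G$ consists of

1. $\langle a,u,b\rangle$ for $a\in\{\top,\tau\}\cup E$, $u\in\{0,1\}^r$, and $b\in\{\top\}\cup V$;
2. $\langle a,u,b\rangle$ and $\langle a,\varepsilon,e\rangle$ for $v\in V$, $a\in\{v,v'\}$, $u\in W_v$, $b\in\{v',\tau\}$, and $v\in e\in E$;
3. $\langle v,u,v\rangle$ for $v\in V$ and $u\in W_v$; and
4. $\langle e,\varepsilon,e\rangle$ for $e\in E$, and $\langle\tau,u,\tau\rangle$ for $u\in\{0,1\}^r$.

A DFA for $L_f$ can be built in polynomial time. It stores $a$, checks $u$ against the at most one conjunction selected by $a$, and counts the trailing zeros, treating the cases $u=\varepsilon$ and $|u|=r$ in parallel. We set $k_f=2(N+1)+(2|V|+1)(r+1)$.

**Lemma 5.2.** *$L_f$ has an NFA with at most $k_f$ states if, and only if, $G$ has a harmless cover.*

**Proof.** Consider such an NFA. We call a state *inner* if some run visits it between the first and the last $1$ of its word. For each $a\in A=\{\top\}\cup V\cup V'$, fix a word $\langle a,u_a,a\rangle\in L_f$ and a run on it. Let $q_{a,0},\ldots,q_{a,r}$ be the states of this run between the first and the last $1$.

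These states are pairwise different. If $q_{a,i}=q_{b,j}$, then both splices are accepted. Neither can have more than $r$ letters between its first and last $1$, so $i=j$. Moreover, both $(a,b)$ and $(b,a)$ occur as pairs of outer names in $L_f$. The only such pairs of different names from $A$ are $(\top,v)$ and $(v,v')$, so $a=b$.

The run fixed for $\top$ has $2(N+1)$ further states, which are pairwise different because $L_f$ is finite. None of them is inner, as splicing would otherwise put more than $r$ letters between the first and the last $1$. This accounts for $k_f$ states, so every inner state is some $q_{a,i}$.

For $e\in E$, fix a run on $\langle e,\varepsilon,e\rangle$, and let $q_{a,i}$ be its state after the first $1$. The splice with outer names $(a,e)$ shows that $i=0$ and $a\in\{v,v'\}$ for some $v\in e$. The other splice shows that $a\in\{\top\}\cup V$. Hence $a=v$, and the vertices obtained in this way form a cover $C$.

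For $u\in\{0,1\}^r$, let $q_{a,i}$ be the state after the first $1$ in a run on $\langle\tau,u,\tau\rangle$. The splice with outer names $(a,\tau)$ shows that $i=0$, $a\in\{v,v'\}$, and $u\in W_v$ for some $v$. The other splice shows that $a=v$. If $v$ were in $C$, then some $\langle\tau,\varepsilon,e\rangle\notin L_f$ would be accepted. So $C$ is harmless.

Conversely, let $C$ be a harmless cover. We use a chain of $N+1$ states to count the leading zeros, and another one to count down the trailing zeros. For each $a\in A$, we add a *track* of $r+1$ states. The track of $\top$ reads $\{0,1\}^r$, and those of $v$ and $v'$ read $W_v$. An *entry* for a name is a $1$-transition from the corresponding state of the first chain to the first state of a track. An *exit* is a $1$-transition from the last state of a track to the corresponding state of the second chain, except that exits for edges leave from the first state of the track.

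We give the track of $\top$ the entries and exits of (1), and the track of $v'$ those of (2). The track of $v$ gets an entry and an exit for $v$. It also gets both for $\tau$ if $v\notin C$, and both for $e$ if $v\in C$ and $v\in e\in E$. All accepted words are in $L_f$, and the words in (1)–(3) are accepted. The words in (4) are accepted because $C$ is a harmless cover. ∎

### 5.3 The Unary Characteristic Language

With one letter, we replace names by residue classes modulo a prime $g$, and we prescribe the language separately on each class. Some classes force two long cycles $S$ and $Z$ and one cycle $K_v$ per vertex, which together exhaust the bound on the number of states. They also force $K_v$ to lie between $S$ and $Z$ on some run. Splicing with this run restricts what else $K_v$ can accept.

Other classes are *tasks*. Each edge is a task that only its endpoints can perform. There is also a target task $\tau$, to which a vertex can contribute only if it performs no edge task. Two auxiliary tasks $\lambda_v$ and $\mu_v$ limit this contribution to numbers that encode satisfying assignments of $\varphi_v$.

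**Cycle lengths.** Let $q_1,\ldots,q_r$ be the first $r$ primes above $23$. A number $z$ *encodes* the assignment in which $X_j$ is true exactly if $q_j\mid z$. Every assignment is encoded by infinitely many numbers. Let $P_v$ be the set of numbers that encode an assignment satisfying $\varphi_v$. Membership in $P_v$ depends only on the residue modulo $n_v$, the product of the at most three primes used by $\varphi_v$.

Choose $H\ge\max\{23,\,2|V|\max_v n_v\}$ such that $(H,2H]$ contains pairwise different primes $p_v$, for $v\in V$. By the prime number theorem, a polynomially bounded $H$ suffices. We put
$$m_v=23\,n_vp_v\qquad\text{and}\qquad M=\sum_{v\in V}m_v .$$
All prime factors of $m_v$ are at least $23$. For $u\ne v$, we have
$$\operatorname{lcm}(m_u,m_v)\ge23\,p_up_v>23H^2\ge M. \tag{1}$$

**Labels.** The tasks are $\beta_3$, $\beta_5$, $\tau$, the edges $e\in E$, and $\lambda_v,\mu_v$ for $v\in V$. The *menu* of $v$ consists of $\tau$, $\lambda_v$, $\mu_v$, and the edge that contains $v$, if there is one. Note that $\beta_3$ and $\beta_5$ are on no menu.

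We use the following formal symbols: the tasks, a symbol $\alpha_v$ for each vertex, and a symbol $y_{v,t}$ for each task $t$ on the menu of $v$. The *labels* are the tasks, the symbols $\alpha_v$, and the formal sums
$$[t,\circ]_v=\alpha_v+y_{v,t},\qquad [\circ,t]_v=t-y_{v,t},\qquad [t,t']_v=t'+y_{v,t}-y_{v,t'}$$
for $t,t'$ on the menu of $v$. Thus $[t,t]_v=t$, and
$$[t,\circ]_v+[\circ,t']_v=\alpha_v+[t,t']_v. \tag{2}$$
A label is *mixed* if it contains a $y$-symbol. A mixed label has only one description in the above notation.

**Lemma 5.3.** *Let $t$ be a task, and let $c,c'\ne t$ be labels with $c+c'=\alpha_v+t$. Then $t$ is on the menu of $v$, and $\{c,c'\}=\{[t,\circ]_v,[\circ,t]_v\}$.*

**Proof.** One of the labels, say $c$, contains $\alpha_v$. As $c=\alpha_v$ would give $c'=t$, we have $c=\alpha_v+y_{v,s}$ for a task $s$ on the menu of $v$. Then $c'=t-y_{v,s}$, which is a label only if $s=t$. ∎

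**Lemma 5.4.** *One can compute in polynomial time a polynomially bounded prime $g>25$ and pairwise different numbers in $[2,g/2)$ for the labels, with the following property. If $c_1+c_2=c_3+c_4$ holds formally for four labels, then it holds for their numbers. Otherwise, it fails for their numbers even modulo $g$.*

**Proof.** Let there be $s$ symbols, and put $D=(2s+1)^{12}+1$. There are fewer than $D$ integer combinations of symbols whose coefficients have absolute sum at most $12$. We assign values from $\{1,\ldots,D\}$ to the symbols one after the other, such that no non-zero combination of this kind evaluates to $0$. This is possible, as each combination excludes at most one value for its last symbol.

The number of a label is its value plus $D+1$, which lies in $[2,3D+1]$. Choose a prime $g\in(6D+2,12D+4]$. Sums of two numbers are then less than $g$. The shifts by $D+1$ cancel in $c_1-c_2$ and in $c_1+c_2-c_3-c_4$, and both are combinations of the above kind. ∎

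From now on, we identify labels with their numbers.

**The language.** Choose a prime $R$ with $(gM+1)M<R\le2(gM+1)M$. In particular, $R>25M$. The *unary characteristic language* of $G$ is
$$L=\{c+gx\mid c\text{ is a label and }x\in T(c)\},$$
where the *pattern* $T(c)\subseteq\mathbb N$ is defined as follows.

| label $c$ | pattern $T(c)$ |
|---|---|
| $\beta_3$ | $3R\mathbb N$ |
| $\beta_5$ | $5R\mathbb N$ |
| any other task | $23\mathbb N$ |
| $\alpha_v$ | $3R\mathbb N+5R\mathbb N+m_v\mathbb N$ |
| $[e,\tau]_v$ and $[\tau,e]_v$, for $v\in e\in E$ | $\emptyset$ |
| $[\lambda_v,\mu_v]_v$ and $[\tau,\mu_v]_v$ | $m_v\mathbb N\cup\{x\mid x\ge R\}$ |
| $[\lambda_v,\tau]_v$ | $23P_v\cup\{x\mid x\ge R\}$ |
| any other mixed label | $\mathbb N$ |

The bound on the number of states is
$$k=g(8R+M)+1 .$$

**Lemma 5.5.** *A DFA for $L$ can be constructed in polynomial time.*

**Proof.** As $3R$ and $m_v$ are coprime, $T(\alpha_v)$ contains all $x\ge3Rm_v$. From $3RM$ onwards, every pattern is therefore periodic with period $345R=3\cdot5\cdot23\cdot R$. A tail of $3gRM$ states followed by a cycle of $345gR$ states suffices. All these numbers are polynomially bounded, and membership in the patterns is easy to test. ∎

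### 5.4 From Automata to Covers

Let $\mathcal B$ be an NFA for $L$ with at most $k$ states. We may assume that every state lies on a run. The *class* of a run is its length modulo $g$. It is always a label with a non-empty pattern.

**Lemma 5.6.** *$\mathcal B$ has pairwise different components $S$, $Z$, and $K_v$, for $v\in V$, such that the following holds.*

1. *$S$ has period $3gR$, $Z$ has period $5gR$, and at most $gM+1$ states lie outside $S\cup Z$.*
2. *The period of $K_v$ is divisible by $gm_v$, and some run $\rho_v$ of class $\alpha_v$ visits $S$, $Z$, and $K_v$.*
3. *There are no other components.*
4. *Runs of class $\beta_3$ visit no component but $S$, and runs of class $\beta_5$ none but $Z$. Runs whose class is any other task avoid $S$ and $Z$.*

**Proof.** The length of every closed walk is divisible by $g$. Otherwise, repeating it within a run would produce a length divisible by the prime $g$, and $L$ contains no such length.

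Let $t$ be a task with pattern $h\mathbb N$. Inserting a closed walk into a run of class $t$ preserves the class, so the length of this walk must be divisible by $gh$. Hence:

$(*)$ Every component visited by a run of class $t$ has a period divisible by $gh$.

*Claim 1.* Long runs of the classes $\beta_3$ and $\beta_5$ provide components $S$ and $Z$ with periods divisible by $3gR$ and $5gR$, respectively. They are different because $15gR>k$. This leaves at most $gM+1$ states outside $S\cup Z$. It also gives $|S|<6gR$ and $|Z|<10gR$. All simple cycles of $S$ therefore have length exactly $3gR$, and those of $Z$ have length exactly $5gR$.

*Claim 2.* Let $h_v$ be the least multiple of $m_v$ with $h_v\ge9R$, and put $x_v=11R+h_v<20R+M$. As $11=2\cdot3+5$, we have $x_v\in T(\alpha_v)$. Let $\rho_v$ be a run of length $\alpha_v+gx_v$.

We first show that every component $K\ne S,Z$ visited by $\rho_v$ has a period divisible by $gm_v$. Take a simple cycle of $K$, say of length $gd$. Then $d\le M$. We can make $\rho_v$ visit this cycle by a detour of length $gd'$ with $d'\le2M$. Thus, $T(\alpha_v)$ contains the numbers
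$$x_v+d'+id\qquad(0\le i\le22),$$
all of which are less than $20R+25M<21R$. If $m_v\nmid d$, then the order of $d$ modulo $m_v$ is at least $23$, so these numbers have $23$ different residues modulo $m_v$. But an element of $T(\alpha_v)$ below $21R$ is congruent to one of $0,R,\ldots,20R$. Hence $m_v\mid d$.

Next, $x_v$ has only one representation $3Ra+5Rb+m_vc$ with $a,b,c\in\mathbb N$. Indeed, $3a+5b\equiv11\pmod{m_v}$ and $3a+5b\le20$ imply $3a+5b=11$. Thus $a=2$, $b=1$, and $m_vc=h_v$.

We now delete simple cycles from $\rho_v$ until a run without repeated states remains. Its length is $\alpha_v+gx$ for some $x\in T(\alpha_v)$. A deleted cycle has length $3gR$ if it lies in $S$, length $5gR$ if it lies in $Z$, and otherwise a length divisible by $gm_v$. A representation of $x$, together with the deleted cycles, must give the unique representation of $x_v$. Counting the states available to the remaining run yields the following.

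- If $\rho_v$ avoids $S$, then $x\ge6R$, but also $x\le5R+M$.
- If $\rho_v$ avoids $Z$, then $x\ge5R$, but also $x\le3R+M$.
- If $\rho_v$ visits no third component, then $x\ge h_v\ge9R$, but also $x\le8R+M$.

Each case is contradictory. So $\rho_v$ visits $S$, $Z$, and a third component, which we call $K_v$.

*Claim 3.* If $K_u=K_v$ for $u\ne v$, then (1) shows that this component has at least $g(M+1)$ states, contradicting Claim 1. The components $K_v$ are therefore pairwise different and contain at least $gM$ states in total. At most one state is left, whereas a further component would need at least $g$.

*Claim 4.* This follows from $(*)$. The period of each $K_v$ is at most $gM+1<3gR$, neither of $3R$ and $5R$ divides the other, and $23$ divides neither of them. ∎

We say that $v$ *hosts* a task $t$ if some run of class $t$ visits $K_v$.

**Lemma 5.7.** *For every vertex $v$, the following holds.*

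1. *Every task hosted by $v$ is on the menu of $v$.*
2. *There is a state $q\in K_v$ with the following property. Consider all runs through $q$ whose class is a task, each split at a visit to $q$. One of the two definitions $\sigma\star\sigma'=\sigma^-\sigma'^+$ and $\sigma\star\sigma'=\sigma'^-\sigma^+$ ensures that $\sigma\star\sigma'$ has class $[t,t']_v$ whenever $\sigma$ has class $t$ and $\sigma'$ has class $t'$.*

**Proof.** The run $\rho_v$ visits $S$, $Z$, and $K_v$ in some order. Let $K$ be the middle one of the three, and split $\rho_v=\rho^-\rho^+$ at a state $q\in K$.

Let $\sigma$ be a run that visits $K$ and whose class is a task $t$. After inserting a closed walk, it passes through $q$. By Lemma 5.6(4), no run of class $t$ visits either of the other two components among $S$, $Z$, and $K_v$. Each of the splices $\sigma^-\rho^+$ and $\rho^-\sigma^+$ does visit one of them, so their classes $c,c'$ differ from $t$. As $c+c'\equiv\alpha_v+t\pmod g$, Lemmas 5.4 and 5.3 show that $t$ is on the menu of $v$ and that $\{c,c'\}=\{[t,\circ]_v,[\circ,t]_v\}$.

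Long runs of the classes $\beta_3$ and $\beta_5$ visit $S$ and $Z$, respectively, and these tasks are on no menu. Therefore $K=K_v$, which proves the first claim.

Call $\sigma$ *straight* if $\sigma^-\rho^+$ has class $[t,\circ]_v$, and *flipped* otherwise. Let $\sigma'$ be another such run, of class $t'$. Then
$$|\sigma^-\sigma'^+|+|\rho_v|=|\sigma^-\rho^+|+|\rho^-\sigma'^+|. \tag{3}$$
If $\sigma$ is straight and $\sigma'$ is flipped, then (3) and Lemma 5.4 show that the class of $\sigma^-\sigma'^+$ formally equals $\alpha_v+y_{v,t}+y_{v,t'}$, which is not a label. So the runs under consideration are all straight or all flipped. By (2) and (3), the class of $\sigma^-\sigma'^+$ is $[t,t']_v$ in the first case and $[t',t]_v$ in the second. ∎

**Corollary 5.8.** *The set $C$ of vertices that host an edge is a harmless cover of $G$.*

**Proof.** By Lemma 5.6, a long run whose class is a task other than $\beta_3,\beta_5$ visits some $K_v$. Every such task is thus hosted. By Lemma 5.7(1), each edge is hosted by one of its endpoints, so $C$ is a cover. Likewise, $v$ hosts $\lambda_v$ and $\mu_v$.

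Fix an assignment, and let $z\ge k$ encode it. A run of length $\tau+23gz$ visits some $K_v$. We show that $v\notin C$ and $z\in P_v$.

Take $q$ and $\star$ from Lemma 5.7(2). Inserting a closed walk, we obtain a run $\sigma$ through $q$ of length $\tau+gx$, where $x\equiv23z\pmod{m_v}$. If $v$ hosted an edge $e$, then splicing at $q$ would give a run of class $[e,\tau]_v$, whose pattern is empty. Hence $v\notin C$.

Let $\pi$ and $\pi'$ be runs through $q$ of the classes $\lambda_v$ and $\mu_v$, respectively, and write
$$|\pi\star\sigma|=[\lambda_v,\tau]_v+gx_1,\qquad |\sigma\star\pi'|=[\tau,\mu_v]_v+gx_2,\qquad |\pi\star\pi'|=[\lambda_v,\mu_v]_v+gx_3 .$$
These three runs avoid $S$ and $Z$, so each uses at most $gM+1$ states. Whenever one of them visits a state twice, at positions that are congruent modulo $gm_v$, we can cut out the part in between. This shortens it to a length below $(gM+1)gm_v<gR$ without changing its length modulo $gm_v$. Each $x_i$ is therefore congruent modulo $m_v$ to an element of the corresponding pattern that is less than $R$. As $23n_v\mid m_v$, we get
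$$x_1\in23P_v\qquad\text{and}\qquad x_2\equiv x_3\equiv0\pmod{m_v}.$$

Under either definition of $\star$, we have $|\pi\star\sigma|+|\sigma\star\pi'|=|\sigma|+|\pi\star\pi'|$. We also have $[\lambda_v,\tau]_v+[\tau,\mu_v]_v=\tau+[\lambda_v,\mu_v]_v$. Hence $x=x_1+x_2-x_3$, and $23z\equiv x_1\pmod{m_v}$. It follows that $z\in P_v$. ∎

### 5.5 From Covers to Automata

Let $C$ be a harmless cover. We build an automaton $\mathcal B_C$ from disjoint cycles $S$, $Z$, and $K_v$ of lengths $3gR$, $5gR$, and $gm_v$, respectively. The states of a cycle are the residues modulo its length, with transitions from $i$ to $i+1$.

In $S$, the state $0$ is initial and $\beta_3$ is final. In $Z$, the state $-\beta_5$ is initial and $0$ is final. We add the following transitions between the cycles:

- from $0\in S$ to $1-c-gx\in Z$, for every mixed label $c$ and every $x\in T(c)$ with $x<4R$; and
- from $0\in S$ to $0\in K_v$, and from $0\in K_v$ to $2-\alpha_v\in Z$, for every vertex $v$.

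Every vertex $v$ is *assigned* the tasks $\lambda_v$ and $\mu_v$. It is assigned $\tau$ if $v\notin C$, and its edge, if it has one, if $v\in C$. For each task $t$ assigned to $v$, we make the following states of $K_v$ initial and final, respectively:
$$\alpha_v-1-[t,\circ]_v-gi\quad(i\in I_t),\qquad\qquad [\circ,t]_v-1+gj\quad(j\in J_t).$$
The sets of offsets are as follows.

| task $t$ | $I_t$ | $J_t$ |
|---|---|---|
| $\lambda_v$, or an edge | $\{0\}$ | $23\mathbb N$ |
| $\mu_v$ | $23\mathbb N$ | $\{0\}$ |
| $\tau$ | $\{0\}$ | $23P_v$ |

**Lemma 5.9.** *$\mathcal B_C$ recognises $L$. Moreover, $L$ has an NFA with $k$ states and a single initial state.*

**Proof.** We distinguish runs by the cycles they visit.

*Only $S$, or only $Z$.* These runs accept exactly the elements of $L$ in the classes $\beta_3$ and $\beta_5$.

*$S$, $K_v$, and $Z$.* These runs accept exactly $\alpha_v+g(3R\mathbb N+m_v\mathbb N+5R\mathbb N)$.

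*$S$ and $Z$.* These runs accept the lengths $c+g(x+3Ra+5Rb)$, where $c$ is mixed, $x\in T(c)$, $x<4R$, and $a,b\in\mathbb N$. All of them are in $L$, because a non-empty pattern of a mixed label contains all numbers from $R$ onwards. Conversely, a number that is at least $R$ can be reduced to one in $[R,4R)$ by subtracting a multiple of $3R$. So all elements of $L$ with a mixed label are accepted.

*$S$ and $K_v$, or $K_v$ and $Z$.* These runs have a class $[\circ,t]_v$ or $[t,\circ]_v$, whose pattern is $\mathbb N$.

*Only $K_v$.* By (2), these runs accept exactly the lengths $[t,t']_v+gx$, where $t$ and $t'$ are assigned to $v$, $x\in\mathbb N$, and $x$ is congruent modulo $m_v$ to an element of $I_t+J_{t'}$.

For $t\ne t'$, all these lengths are in $L$. The labels with empty patterns do not occur, as no vertex is assigned both $\tau$ and an edge. For $[\lambda_v,\mu_v]_v$ and $[\tau,\mu_v]_v$ we get $x\in m_v\mathbb N$, and for $[\lambda_v,\tau]_v$ we get $x\in23P_v$. The remaining patterns are $\mathbb N$.

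For $t=t'\ne\tau$, we obtain exactly $t+23g\mathbb N$. Every $\lambda_v$ and $\mu_v$ is assigned, and so is every edge, because $C$ is a cover. For $t=t'=\tau$, the cycles together accept
$$\tau+23g\bigcup_{v\notin C}P_v ,$$
which equals $\tau+23g\mathbb N$ because $C$ is harmless.

Thus $\mathcal B_C$ recognises $L$, with $k-1$ states. As $0\notin L$, we can replace its initial states by one fresh non-final initial state with transitions to all their successors. ∎

By Corollary 5.8 and Lemma 5.9, $L$ has an NFA with at most $k$ states if, and only if, $G$ has a harmless cover. Together with Lemmas 5.1, 5.2, and 5.5, this gives the lower bounds.

**Theorem 5.10.** *Deciding whether a given DFA has an equivalent NFA with at most $k$ states is $\Sigma_2^p$-hard, both for unary languages and for finite languages over $\{0,1\}$.*

With Lemma 4.1, this proves Theorem 3.1.

## 6 Discussion

Minimising NFAs is $\Sigma_2^p$-complete for unary and for finite languages, whether the language is given by a DFA or by an NFA. In particular, the unary problem with deterministic input is NP-hard. Unless the polynomial hierarchy collapses, none of these problems has a polynomial-time reduction to SAT, and the NP upper bound of [5] does not extend from single cycles to all unary DFAs.

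The proof shows why the tail of the DFA matters. The language $L$ has a short period, but its non-periodic part forces cycles whose lengths may have an exponentially large least common multiple. A smallest NFA has no states left for a separate cycle for the target task, so it must reuse these cycles. Whether they suffice is a tautology problem.

Two questions remain. The first is whether the problem for DFAs that consist of a single cycle is NP-hard; our reduction depends on the tail and does not address it. The second concerns approximation. Our reduction separates sizes that are close to each other, and it leaves open how well a smallest NFA for a unary DFA can be approximated.

## References

[1] A. Abboud, N. Fischer, R. Safier, and N. Wallheimer. Recognizing sumsets is NP-complete. *SODA*, 2025.

[2] J.-C. Birget. Intersection and union of regular languages and state complexity. *Information Processing Letters* 43, 1992.

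[3] M. Chrobak. Finite automata and unary languages. *Theoretical Computer Science* 47, 1986.

[4] H. Gruber and M. Holzer. Computational complexity of NFA minimization for finite and unary languages. *LATA*, 2007.

[5] T. Jiang, E. McDowell, and B. Ravikumar. The structure and complexity of minimal NFA's over a unary alphabet. *International Journal of Foundations of Computer Science* 2, 1991.

[6] T. Jiang and B. Ravikumar. Minimal NFA problems are hard. *SIAM Journal on Computing* 22, 1993.

[7] A. M. Mian and S. Chowla. On the $B_2$ sequences of Sidon. *Proceedings of the National Academy of Sciences, India, Section A* 14, 1944.

[8] S. Schewe. Beyond hyper-minimisation—minimising DBAs and DPAs is NP-complete. *FSTTCS*, 2010.

[9] S. Schewe. Minimising good-for-games automata is NP complete. arXiv:2003.11979, 2020.

[10] L. J. Stockmeyer. The polynomial-time hierarchy. *Theoretical Computer Science* 3, 1976.

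[11] L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.
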